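\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\meas}{\mathfrak{m}}
\newcommand{\dm}{\,d\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hrho}{\mathcal{H}}
\newcommand{\Test}{\mathrm{Test}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Weyl's lemma by orthogonal projection]
{Weyl's Lemma on $RCD(K,N)$ Spaces by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

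\begin{abstract}
We give a short Hilbert space proof of the theorem of Peng--Zhang--Zhu that
$L^1_{\rm loc}$ very weakly harmonic functions on $RCD(K,N)$ spaces are locally
Lipschitz. The heat flow regularization and the heat kernel estimates of their
argument are replaced by a projection onto a weighted space of harmonic
functions. The same proof applies to distributions of order one.
\end{abstract}

\maketitle

\section{Introduction}

In Euclidean space, the Laplace equation has no locally integrable solutions
other than the classical ones. This is Weyl's lemma.

\begin{theorem}[Weyl \cite{Weyl40}]
A locally integrable function $u$ on an open set $\Omega\subset\mathbb R^n$ which
satisfies $\int_\Omega u\Delta\varphi\,dx=0$ for all $\varphi\in C_c^\infty(\Omega)$
agrees almost everywhere with a smooth function.
\end{theorem}

The usual proof combines mollification with the mean value property. See
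Di Fratta--Fiorenza \cite{DFF20} for some history and for consequences concerning
the Poisson equation.

Neither tool is available on an $RCD(K,N)$ space $(X,d,\meas)$, that is, on a metric
measure space with Hilbertian $W^{1,2}(X)$ which has Ricci curvature at least $K$
and dimension at most $N$ in the synthetic sense (see \cite{Gig15,GP20}). Write
\[
\E(w,\psi):=\int\langle\nabla w,\nabla\psi\rangle\dm .
\]
We say that $h$ is \emph{harmonic} on an open set $\Omega\subset X$ if
$h\in W^{1,2}_{\rm loc}(\Omega)$ and $\E(h,\psi)=0$ for all $\psi$ in
$\Lip_c(\Omega)$, the Lipschitz functions with compact support in $\Omega$. Such
functions are locally Lipschitz, by work of Jiang \cite{Jia14}. To state the
equation for a function with no Sobolev regularity, one uses the class
\[
\Test^\infty(X):=\big\{\varphi\in D(\Delta)\cap L^\infty(X):\
|\nabla\varphi|\in L^\infty(X),\ \Delta\varphi\in L^\infty(X)\cap W^{1,2}(X)\big\}
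\]
of \cite{GP20}, and its subspace $\Test_c^\infty(\Omega)$ of functions with compact
support in $\Omega$.

\begin{definition}[\cite{PZZ22}]\label{def}
We call $u\in L^1_{\rm loc}(\Omega)$ \emph{very weakly harmonic} on $\Omega$ if
\begin{equation}\label{very-weak}
\int_\Omega u\Delta\varphi\dm=0
\end{equation}
for every nonnegative $\varphi\in\Test_c^\infty(\Omega)$.
\end{definition}

The difficulty with this notion lies in passing from $L^1_{\rm loc}$ to
$W^{1,2}_{\rm loc}$. Peng--Zhang--Zhu \cite{PZZ22} overcame it by applying the heat
flow to a localization of $u$. They control the Laplacian of the regularized
functions through Gaussian bounds for the heat kernel, its gradient and its time
derivative, and then apply the gradient estimate for the Poisson equation.
Gigli--Mondino--Semola \cite[Remark 3.5]{GMS24} outline an energy argument, also
based on the heat flow, which covers one-sided Laplacian bounds but assumes that $u$
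is locally bounded. For $u\in L^1_{\rm loc}$ we know of no proof other than that of
\cite{PZZ22}. Our purpose is to give a simpler one.

\begin{theorem}[Weyl's lemma, {\cite[Theorem 1.3]{PZZ22}}]\label{main}
Suppose that $K\in\mathbb R$, $1\leqslant N<\infty$, and that $\Omega$ is an open
subset of an $RCD(K,N)$ space $(X,d,\meas)$. Then every very weakly harmonic
$u\in L^1_{\rm loc}(\Omega)$ has a representative which is locally Lipschitz and
harmonic on $\Omega$. In particular, $u\in W^{1,2}_{\rm loc}(\Omega)$.
\end{theorem}

We never regularize $u$. On a small ball we choose a weight $\rho$ which vanishes so
fast at the boundary that $\rho h$ is Lipschitz for every harmonic
$h\in L^2(\rho\meas)$. Then $u$, although only integrable, has an orthogonal
projection $v$ onto these harmonic functions. On the other hand, a Lipschitz function
which vanishes outside the ball and annihilates the harmonic functions is exactly the
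Laplacian of a test function. These two facts give $u=v$.

\begin{remark}
Besides volume comparison and the Poincar\'e inequality, we quote two results: the
interior estimates for solutions \emph{already in} $W^{1,2}_{\rm loc}$, and the
existence of a cut-off function. The second serves only to remove the word
``nonnegative'' from Definition \ref{def}. The published proofs of these results use
the heat flow, but both are ingredients of \cite{PZZ22} as well. We dispense with the
rest of that argument: the three kernel bounds, the stability of $\Test^\infty(X)$
under the heat flow and under products, and the density of test functions.
\end{remark}

\begin{remark}
The ideas we combine are classical in Euclidean space. On an interval, our argument
reduces to the usual proof of the du Bois-Reymond lemma, and orthogonal projection is
the theme of \cite{Weyl40}. Describing the annihilator of the harmonic functions as a
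space of Laplacians, as in Lemma \ref{annihilator}, underlies Zaremba's decomposition
of $L^2$ and the Runge theorems of Lax \cite{Lax56} and Malgrange \cite{Mal56}.
Bergman projections with weights vanishing at the boundary appear in Forelli--Rudin
\cite{FR74}; see also Bell's duality theorem for harmonic functions \cite{Bell82}.
\end{remark}

The proof uses $u$ only as a functional on Lipschitz functions. It therefore yields
the following statement as well, which includes signed Radon measures.

\begin{corollary}\label{cor}
Let $X$ and $\Omega$ be as in Theorem \ref{main}. Let $T$ be a linear functional on
$\Lip_c(\Omega)$ such that, for each compact $Q\subset\Omega$,
\[
|T(f)|\leqslant C_Q\big(\|f\|_{L^\infty}+\Lip(f;X)\big)
\qquad\text{whenever }\supp f\subset Q.
\]
Assume that $T(\Delta\varphi)=0$ for every $\varphi\in\Test_c^\infty(\Omega)$ with
$\Delta\varphi\in\Lip_c(\Omega)$. Then $T$ is given by integration against a locally
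Lipschitz harmonic function on $\Omega$.
\end{corollary}

\textbf{Organization of the paper.} Section \ref{sec-pre} states the results that we
quote. Section \ref{sec-weyl} contains the proof of Theorem \ref{main}, and Section
\ref{sec-dist} that of Corollary \ref{cor}.

\section{Preliminaries}\label{sec-pre}

From now on $(X,d,\meas)$ is an $RCD(K,N)$ space with $N<\infty$ and, as usual,
$\supp\meas=X$. It is proper and geodesic. We may assume that $X$ is not a point and,
after increasing $N$, that $N>1$. The Lipschitz constant of $f$ on a set $A$ is
denoted by $\Lip(f;A)$. By definition, $\varphi\in D(\Delta)$ and $\Delta\varphi=f$
mean that $\varphi\in W^{1,2}(X)$, $f\in L^2(X)$ and
\begin{equation}\label{laplacian}
\E(\varphi,\psi)=-\int_X f\psi\dm
\end{equation}
for all $\psi\in W^{1,2}(X)$.

Fix $x_0\in X$. The Bishop--Gromov inequality \cite[Theorem 2.3]{Stu06} gives $c>0$
such that
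\begin{equation}\label{volume}
\meas(B_r(x))\geqslant c\,r^N\qquad\text{for all }x\in B_1(x_0),\ 0<r\leqslant1.
\end{equation}

Let $B=B_R(x_0)$, and let $W_0^{1,2}(B)$ be the closure of $\Lip_c(B)$ in
$W^{1,2}(X)$. If $R$ is small, then
\begin{equation}\label{friedrichs}
\int_X\psi^2\dm\leqslant C_B\,\E(\psi,\psi)\qquad\text{for all }\psi\in W_0^{1,2}(B).
\end{equation}
Indeed, let $a$ be the mean of $\psi$ on $B_{2R}(x_0)$. The Poincar\'e inequality
(\cite{Raj12} and \cite[Theorem 5.1]{HK00}) gives
$\int_{B_{2R}(x_0)}(\psi-a)^2\dm\leqslant C\E(\psi,\psi)$. For small $R$ the set
$B_{2R}(x_0)\setminus B$ has positive measure, and $\psi=0$ there. Hence
$a^2\leqslant C'\E(\psi,\psi)$, and \eqref{friedrichs} follows.

The next lemma is the standard interior regularity of Sobolev solutions.

\begin{lemma}[Jiang \cite{Jia14}]\label{jiang}
{\rm(1)} If $\varphi\in D(\Delta)$ and $\Delta\varphi\in L^\infty(X)$, then $\varphi$
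has a locally Lipschitz representative.

{\rm(2)} Harmonic functions have locally Lipschitz representatives. If $h$ is harmonic
on a neighborhood of $\overline{B_{4r}(x)}$ and $r\leqslant1$, then
\[
\sup_{B_r(x)}|h|+r\Lip\big(h;B_r(x)\big)
\leqslant C_{K,N}\Big(\fint_{B_{4r}(x)}h^2\dm\Big)^{1/2}.
\]
\end{lemma}

Part (1) is contained in \cite[Theorem 3.1]{Jia14}, and part (2) in
\cite[Theorem 1.1 and Lemma 4.1]{Jia14}. The estimate is stated there for
$\||\nabla h|\|_{L^\infty(B_{2r}(x))}$. By the Poincar\'e inequality, this quantity
controls the pointwise Lipschitz constant of $h$ throughout $B_{2r}(x)$. It therefore
controls $\Lip(h;B_r(x))$, since geodesics with endpoints in $B_r(x)$ stay in
$B_{2r}(x)$.

\begin{lemma}[{\cite[Lemma 3.1]{MN19}, \cite[Remark 3.5]{GMS24}}]\label{cutoff}
If $Q$ is a compact subset of an open set $\Omega$, there is a nonnegative
$\eta\in\Test_c^\infty(\Omega)$ with $\eta\geqslant1$ on $Q$.
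\end{lemma}

The references construct cut-off functions for balls, and $\eta$ is a finite sum of
these.

\section{Weighted harmonic functions and Weyl's lemma}\label{sec-weyl}

Given $x_0\in\Omega$, choose $R\in(0,1]$ so small that $B:=B_R(x_0)$ satisfies
$\overline B\subset\Omega$ and \eqref{friedrichs}. Put
\[
\delta(x):=\max\{R-d(x_0,x),0\},\qquad \rho:=\delta^{N+2},\qquad
\|g\|_\rho:=\Big(\int_B g^2\rho\dm\Big)^{1/2}.
\]
Let $\Hrho$ be the space of harmonic functions $h$ on $B$ with $\|h\|_\rho<\infty$.
For $h\in\Hrho$, we extend $\rho h$ by zero outside $B$. Constants $C$ below depend
only on $K$, $N$ and the constant in \eqref{volume}.

\begin{lemma}\label{weighted}
The space $\Hrho$ is closed in $L^2(B,\rho\meas)$, and
\[
\sup_X|\rho h|+\Lip(\rho h;X)\leqslant C\|h\|_\rho\qquad\text{for all }h\in\Hrho.
\]
\end{lemma}

\begin{proof}
Let $x\in B$ and $r:=\delta(x)/8$. On $\overline{B_{4r}(x)}$ we have
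$4r\leqslant\delta\leqslant12r$. So this set lies in $B$, and \eqref{volume} gives
$\fint_{B_{4r}(x)}h^2\dm\leqslant Cr^{-N}r^{-N-2}\|h\|_\rho^2$. By Lemma
\ref{jiang}(2),
\begin{equation}\label{interior}
\sup_{B_r(x)}|h|+r\Lip\big(h;B_r(x)\big)\leqslant Cr^{-N-1}\|h\|_\rho .
\end{equation}
Thus a Cauchy sequence in $\Hrho$ converges locally in the Lipschitz norm, and its
limit is harmonic. Hence $\Hrho$ is closed.

On $B_r(x)$ the weight $\rho$ is at most $Cr^{N+2}$ and is $Cr^{N+1}$-Lipschitz. So
\eqref{interior} implies
\begin{equation}\label{product}
|(\rho h)(x)|\leqslant C\delta(x)\|h\|_\rho,\qquad
\Lip\big(\rho h;B_{\delta(x)/8}(x)\big)\leqslant C\|h\|_\rho .
\end{equation}
The first bound holds trivially outside $B$, and it controls $\sup_X|\rho h|$. Now
take $x,y\in X$ with $\delta(y)\leqslant\delta(x)$. If $d(x,y)<\delta(x)/8$, the
second bound applies to this pair. Otherwise, the first bound gives
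\[
|(\rho h)(x)-(\rho h)(y)|\leqslant2C\delta(x)\|h\|_\rho
\leqslant16C\,d(x,y)\|h\|_\rho .\qedhere
\]
\end{proof}

Our test functions come from the following lemma.

\begin{lemma}\label{annihilator}
Let $f$ be a Lipschitz function on $X$ which vanishes outside $B$. Suppose that
$\int_Xfh\dm=0$ for every $h\in W^{1,2}(X)$ which is harmonic on $B$. Then
$f=\Delta\varphi$ for some $\varphi\in\Test_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{friedrichs}, $W_0^{1,2}(B)$ is a Hilbert space with inner product $\E$. The
Riesz representation theorem gives $\varphi\in W_0^{1,2}(B)$ such that
\eqref{laplacian} holds for all $\psi\in W_0^{1,2}(B)$.

Now let $\psi\in W^{1,2}(X)$ be arbitrary. By the Riesz theorem again, there is
$\psi_0\in W_0^{1,2}(B)$ with $\E(\psi_0,\cdot)=\E(\psi,\cdot)$ on $W_0^{1,2}(B)$.
Then $h:=\psi-\psi_0$ is harmonic on $B$ and $\E(\varphi,h)=0$. Since also
$\int_Xfh\dm=0$, we obtain
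\[
\E(\varphi,\psi)=\E(\varphi,\psi_0)=-\int_Xf\psi_0\dm=-\int_Xf\psi\dm .
\]
Therefore $\varphi\in D(\Delta)$ and $\Delta\varphi=f\in L^\infty(X)\cap W^{1,2}(X)$
on the whole of $X$. By Lemma \ref{jiang}(1), $\varphi$ is locally Lipschitz on $X$.
Its support lies in the compact set $\overline B\subset\Omega$, so $\varphi$ and
$|\nabla\varphi|$ are bounded. Hence $\varphi\in\Test_c^\infty(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First, \eqref{very-weak} holds for every $\varphi\in\Test_c^\infty(\Omega)$. Indeed,
take $\eta$ from Lemma \ref{cutoff} with $Q=\supp\varphi$. Then $\varphi$ is the
difference of the nonnegative test functions $\varphi+\|\varphi\|_{L^\infty}\eta$ and
$\|\varphi\|_{L^\infty}\eta$.

Since $u\in L^1(B)$, Lemma \ref{weighted} shows that $h\mapsto\int_Buh\rho\dm$ is a
bounded linear functional on the Hilbert space $\Hrho$. So there is $v\in\Hrho$ with
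\begin{equation}\label{riesz}
\int_Buh\rho\dm=\int_Bvh\rho\dm\qquad\text{for all }h\in\Hrho.
\end{equation}

Let $g\in\Lip_c(B)$, and let $h$ be its orthogonal projection onto $\Hrho$ in
$L^2(B,\rho\meas)$. The function $f:=\rho g-\rho h$ vanishes outside $B$ and is
Lipschitz by Lemma \ref{weighted}. Its integral against any element of $\Hrho$ is
zero, and $\Hrho$ contains the restriction to $B$ of every function in $W^{1,2}(X)$
which is harmonic on $B$. By Lemma \ref{annihilator}, $f=\Delta\varphi$ with
$\varphi\in\Test_c^\infty(\Omega)$. Using in turn \eqref{very-weak}, \eqref{riesz} and
the orthogonality of $g-h$ to $v$, we get
\begin{equation}\label{chain}
\int_Bug\rho\dm=\int_Buh\rho\dm=\int_Bvh\rho\dm=\int_Bvg\rho\dm .
\end{equation}
As $g\in\Lip_c(B)$ is arbitrary and $\rho>0$ on $B$, it follows that $u=v$ almost
everywhere on $B$.

Thus $u$ has a locally Lipschitz harmonic representative near each point of $\Omega$.
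These representatives are continuous, so they agree on overlaps and define the
required function on $\Omega$.
\end{proof}

\section{A remark on distributions of order one}\label{sec-dist}

\begin{proof}[Proof of Corollary \ref{cor}]
Keep the notation of Section \ref{sec-weyl}. For $h\in\Hrho$ the function $\rho h$ is
supported in $\overline B$, so Lemma \ref{weighted} shows that $h\mapsto T(\rho h)$ is
bounded on $\Hrho$. Let $v\in\Hrho$ represent this functional. For $g$ and $h$ as in
\eqref{chain}, the function $\rho g-\rho h\in\Lip_c(\Omega)$ is the Laplacian of a
test function. Hence
\[
T(\rho g)=T(\rho h)=\int_Bvh\rho\dm=\int_Bvg\rho\dm .
\]
Multiplication by $\rho$ is a bijection of $\Lip_c(B)$, so $T(f)=\int_Bvf\dm$ for all
$f\in\Lip_c(B)$. The functions $v$ obtained from different balls therefore agree on
overlaps. A Lipschitz partition of unity shows that the resulting harmonic function
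represents $T$ on $\Lip_c(\Omega)$.
\end{proof}

\end{document}
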